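\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathtt{T}}
\DeclareMathOperator{\haut}{ht}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of the correction terms\\ for the height of weighted recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a weighted recursive tree, each vertex picks its parent among the earlier ones with probability proportional to a prescribed weight. Pain and S\'enizergues determined the height of this tree up to a tight error when the total weight grows polynomially. We give a short, self-contained proof of their theorem. The probability of an ancestral line is, up to an explicit factor, the volume of a box, and both bounds follow from estimating such volumes on one side of a single straight line. The argument works under slightly weaker assumptions. It also recovers their bound on the upper tail and their result on the diameter.
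\end{abstract}

\section{Introduction}

The height of a randomly growing tree often behaves like the maximum of a branching random walk. For the uniform recursive tree, the first order is given in \cite{Pit}, and Addario-Berry and Ford \cite{ABF} obtained the expansion up to a bounded error. When the vertices carry unequal weights, the exact link with branching random walks is lost. S\'enizergues \cite{Sen} found the first order in this setting, and Pain and S\'enizergues \cite{PS} found the next two. The purpose of this paper is to derive the result of \cite{PS} by an elementary count of paths. We state the results first, and then explain which ideas are borrowed and where the proof becomes simpler.

\subsection{Definition of the model and assumptions}

\paragraph{Definition of WRTs}
The model comes from Borovkov and Vatutin \cite{BV}. Fix weights $w_1>0$ and $w_2,w_3,\ldots\ge0$, and put $W_n=w_1+\dots+w_n$. Let $K_2,K_3,\dots$ be independent, with
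\[
\P(K_j=i)=\frac{w_i}{W_{j-1}},\qquad 1\le i<j.
\]
The \emph{weighted recursive tree} $\T_n$ has vertex set $\{1,\dots,n\}$ and root $1$, and $K_j$ is the parent of $j$. We write $\haut(j)$ for the distance from $j$ to the root, and $\haut(\T_n)=\max_{j\le n}\haut(j)$.

\paragraph{Assumptions}
Let $\gamma>0$ and $q_i=w_i/W_i$. The two hypotheses of \cite{PS} are
\begin{gather}
W_n=\kappa n^\gamma+O(n^{\gamma-\alpha})\quad\text{for some }\kappa>0\text{ and }\alpha\in(0,1),
\tag{$\mathcal H_{1,\gamma}$}\label{H1}\\
\sum_{i\ge n}q_i^2=O(1/n).\tag{$\mathcal H_2$}\label{H2}
\end{gather}
In place of \eqref{H1} we only need
\begin{equation}
W_n\asymp n^\gamma\qquad\text{and}\qquad\sum_{i\ge1}q_i^2<\infty,
\tag{$\mathcal H_{0,\gamma}$}\label{H0}
\end{equation}
where $\asymp$ means that the ratio is bounded above and below by positive constants. This is a weaker condition. Indeed, \eqref{H1} gives $q_n=O(n^{-\alpha})$, so $\sum_{n<i\le2n}q_i^2=O(n^{-\alpha}W_{2n}/W_n)=O(n^{-\alpha})$, which is summable along powers of $2$.

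Let $\theta$ be the positive root of $1+\gamma(e^\theta-1-\theta e^\theta)=0$, and set
\[
v=\gamma e^\theta,\qquad m_n=v\log n-\frac{3}{2\theta}\log\log n\quad(n\ge2).
\]
The equation for $\theta$ then reads $1-\gamma=v(\theta-1)$.

\subsection{Main results}

Our main goal is the following statement, which contains \cite[Theorem~1.1]{PS}.

\begin{theorem}\label{thm:height}
Assume \eqref{H0} and \eqref{H2}, as is the case under \eqref{H1} and \eqref{H2}. Then the sequence $(\haut(\T_n)-m_n)_{n\ge2}$ is tight.
\end{theorem}

A few more lines give the two companion results, \cite[Theorems~1.2 and~1.3]{PS}. The explicit lower tail in Theorem~\ref{thm:diam} is a by-product of the method.

\begin{theorem}\label{thm:tail}
Assume \eqref{H0}. There is $C>0$ such that, for all $n\ge2$ and $x\ge1$,
\[
\P(\haut(\T_n)\ge m_n+x)\le Cxe^{-\theta x}.
\]
\end{theorem}

\begin{theorem}\label{thm:diam}
Assume \eqref{H0} and \eqref{H2}. Then $(\diam(\T_n)-2m_n)_{n\ge2}$ is tight. Moreover, there is $C>0$ such that $\P(\diam(\T_n)\le2m_n-2x)\le Ce^{-x/v}$ for all $n\ge2$ and $x\ge0$.
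\end{theorem}

The applications in \cite{PS} to i.i.d.\ weights and to preferential attachment trees consist in checking the hypotheses for random weights, and we do not revisit them.

\subsection{Related works and comments}

The only earlier proof of Theorem~\ref{thm:height} that we know for general weights is that of \cite{PS}. It rests on a construction of the tree with two marked vertices \cite{MU}, a change of measure, and many-to-one and many-to-two formulas. These produce several inhomogeneous Bernoulli walks, some of them mutually dependent, which are then coupled with a Poisson walk. The upper bound uses a preliminary barrier followed by a barrier with two levels. The lower bound matches two moments up to a factor $1+o(1)$, and so requires exact ballot asymptotics involving renewal functions.

None of these steps is needed here, for three reasons.
\begin{itemize}
\item Sums over ancestral lines are volumes. Hence only one random walk appears, and its steps are i.i.d.\ exponential variables.
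\item The logarithmic correction is put into the slope of a straight line. The same line, the same counting estimate and the same convergent series then serve for both bounds.
\item Ancestral lines with no common vertex are independent, so they do not contribute to the variance. Estimates up to constant factors are therefore enough to obtain a probability close to $1$.
\end{itemize}

Several ideas are taken from earlier work. Counting the paths that stay on one side of their chord, by means of the cycle lemma \cite{DM}, is the method of leading vertices of \cite{McD,Reed,ABR,ABF}. Roberts \cite{Rob} carried out the second moment computation for branching Brownian motion with a straight line of corrected slope. His upper bound uses a curved barrier, as does Mallein's short proof for branching random walks \cite{Mal}. Our upper bound instead splits a path at its most advanced point, and either stops there or follows the path to its end. This alternative is used in \cite[Lemma~3.3]{Aid} and in \cite{PS}; with a single line, it reduces to the inequality $p\le p^{3/4}$ for a probability $p$.

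Letting paths start anywhere among the first $N$ vertices, and deducing the diameter from pairs of paths, are ideas of \cite{PS}. The product formula \eqref{eq:product} is a form of the known description of an ancestral line by independent Bernoulli variables, see \cite{MU}. Comparisons between sums over increasing sequences and volumes of truncated simplices appear in Ford's work on divisors \cite{Ford}. No result on branching processes or on recursive trees is used below.

\subsection{Overview of the paper}

Section~\ref{sec:count} contains the counting estimate. The upper and lower bounds in Theorem~\ref{thm:height} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:tail} and Section~\ref{sec:diam} deal with Theorems~\ref{thm:tail} and~\ref{thm:diam}, and are not needed for Theorem~\ref{thm:height}. Two classical facts on sums of exponential variables are stated and proved in Appendix~\ref{app}.

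From now on \eqref{H0} is in force. The positive constants $c$ and $C$ may vary between occurrences. They depend only on the weights, as do the constants implicit in $O(\cdot)$ and $\asymp$.

\section{Ancestral lines and a counting lemma}\label{sec:count}

\subsection{Change of time}

For $i\ge2$ let $r_i=w_i/W_{i-1}$. Since $W_i\asymp W_{i-1}$, we have $r_i\le Cq_i$, and so $\sum r_i^2<\infty$. From $\prod_{l=2}^i(1+r_l)=W_i/W_1$ we deduce that
\begin{equation}\label{eq:sumr}
r_2+\dots+r_i=\gamma\log i+O(1).
\end{equation}

We fix an integer $h$, the height to be reached, and define
\[
u=\frac{3\log h}{2\theta h},\qquad
\beta=\frac{e^\theta}{1+u},\qquad
\lambda=\theta+(\theta-1)u,\qquad
g(k)=\frac{(e^\lambda/\beta)^k}{(k+1)^{3/2}}.
\]
We always take $h\ge h_0$, where $h_0\ge2$ is a constant chosen so that $\lambda\ge\theta/2$. Thus $\beta\asymp\lambda\asymp1$, and \emph{all constants below are uniform in $h$}. The vertex $i$ is given the time
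\begin{equation}\label{eq:tau}
\tau_i\coloneqq\beta(r_2+\dots+r_i)=\beta\gamma\log i+O(1),\qquad\tau_1=0.
\end{equation}
The \emph{cells} $I_i=(\tau_{i-1},\tau_i]$, $i\ge2$, partition $(0,\infty)$. The length of $I_i$ is $\beta r_i\le Cq_i\le C$. Since $\beta\gamma(\lambda-1)=v(\theta-1)=1-\gamma$, we have for $i<j$
\begin{equation}\label{eq:ratio}
\frac{W_i}{W_{j-1}}\asymp\frac ij\Big(\frac ji\Big)^{1-\gamma}\asymp\frac ij\,e^{(\lambda-1)(\tau_j-\tau_i)}.
\end{equation}
The target height $h$ is compared with the size $n\ge2$ of the tree through
\begin{equation}\label{eq:xi}
\xi\coloneqq h(1+u)-v\log n=h-m_n+\frac3{2\theta}\log\frac{h}{\log n}.
\end{equation}

All our sums are evaluated with the next lemma. We call \emph{window} a set of the form $\{j\ge1:s\le\tau_j\le s+1\}$ with $s\in\mathbb R$.

\begin{lemma}\label{lem:sums}
\textup{(i)} We have $g(h)\asymp1$, $\ \max_{0\le k\le h}g(k)\le C$, and $\sum_{k=0}^hg(k)\,g(h-k)^{3/4}\le C$.

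\textup{(ii)} Every window $B$ satisfies $\sum_{j\in B}(1/j+q_j)\le C$. Under \eqref{H2}, it also satisfies $\sum_{j\in B}jq_j^2\le C$.
\end{lemma}

\begin{proof}
(i) We have $\log(e^\lambda/\beta)=(\theta-1)u+\log(1+u)=\theta u+O(u^2)$. As $h\theta u=\frac32\log h$ and $hu^2=O(1)$, this gives $g(h)\asymp1$. Since $\log g$ is convex and $g(0)=1$, the function $g$ is bounded on $[0,h]$. Finally,
\[
g(k)g(h-k)=g(h)\Big(\frac{h+1}{(k+1)(h-k+1)}\Big)^{3/2}\le\frac{C}{(1+\min(k,h-k))^{3/2}}.
\]
Hence $g(k)g(h-k)^{3/4}\le C(g(k)g(h-k))^{3/4}\le C(1+\min(k,h-k))^{-9/8}$, and the sum is bounded.

(ii) If $J=\min B$, then $B\subset[J,CJ]$ by \eqref{eq:tau}. The sums of $1/j$, $q_j$ and $jq_j^2$ over $B$ are thus at most $C$, $W_{\lfloor CJ\rfloor}/W_J$ and $CJ\sum_{j\ge J}q_j^2$ respectively.
\end{proof}

\subsection{Counting chains}

A \emph{chain of length $k\ge1$ above $i$} is a sequence of integers $i_1<\dots<i_k$ with $i_1>i$. Its \emph{lags} are the numbers $\tau_{i_l}-\tau_i-l$ for $1\le l\le k$. The chain is \emph{open} if $K_{i_1}\le i$ and $K_{i_{l+1}}=i_l$ for all $l<k$. It is \emph{attached} if, in addition, $K_{i_1}=i$. These events involve only $K_{i_1},\dots,K_{i_k}$. By independence, a chain ending at $i_k=j$ is open with probability
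\begin{equation}\label{eq:product}
\frac{W_i}{W_{i_1-1}}\prod_{l=1}^{k-1}\frac{w_{i_l}}{W_{i_{l+1}-1}}
=\frac{W_i}{W_{j-1}}\prod_{l=1}^{k-1}r_{i_l}
=\frac{W_i}{W_{j-1}}\,\beta^{1-k}\vol(I_{i_1}\times\dots\times I_{i_{k-1}}),
\end{equation}
where an empty product has volume $1$. It is attached with $q_i$ times this probability.

For $a\ge0$, let $p_k(i,j;a)$ be the expected number of open chains of length $k$ above $i$ that end at $j$ and whose lags are all at least $-a$. The expected number of such chains that are attached is $q_i\,p_k(i,j;a)$.

\begin{lemma}[Counting lemma]\label{lem:count}
Let $1\le i<j$, $k\ge1$ and $a\ge0$, and suppose that $\Delta\coloneqq\tau_j-\tau_i-k\ge-a$. Then
\[
p_k(i,j;a)\le C\,\frac ij\,(1+a)(1+a+\Delta)\,e^{\lambda\Delta}g(k).
\]
\end{lemma}

\begin{proof}
Put $t=\tau_j-\tau_i=k+\Delta$. To each chain being counted, associate the box
\[
(I_{i_1}-\tau_i)\times\dots\times(I_{i_{k-1}}-\tau_i)\times(t,t+1]\subset\mathbb R^k.
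\]
These boxes are disjoint. Let $D$ be their union. By \eqref{eq:product} and \eqref{eq:ratio},
\[
p_k(i,j;a)\le C\,\frac ij\,e^{(\lambda-1)t}\beta^{-k}\vol(D).
\]
Cells have bounded length, so every $s\in D$ satisfies $0<s_1<\dots<s_k$, $\ \min_l(s_l-l)\ge-a-C$, and $s_k-k\in[\Delta,\Delta+1]$. The first $k$ partial sums of i.i.d.\ exponential variables of mean $1$ have joint density $e^{-s_k}\ge e^{-t-1}$ on $D$. The ballot estimate of Lemma~\ref{lem:ballot}, with $x=a+C$ and $y=x+\Delta$, therefore gives
\[
\vol(D)\le Ce^{t}(1+a)(1+a+\Delta)k^{-3/2}.
\]
To conclude, note that $e^{\lambda t}\beta^{-k}k^{-3/2}\le Ce^{\lambda\Delta}g(k)$.
\end{proof}

\section{Upper bound for the height}\label{sec:upper}

Assumption \eqref{H2} plays no role in this section.

\subsection{Proof of the upper bound}

We show that no vertex of height $h$ is born much before time $h$.

\begin{lemma}\label{lem:upper}
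For all $h\ge h_0$ and $x\ge1$,
\[
\P(\exists j:\ \haut(j)=h,\ \tau_j\le h-x)\le Cxe^{-\lambda x}.
\]
\end{lemma}

\begin{proof}
Suppose that such a vertex $j$ exists, and let $1=i_0<i_1<\dots<i_h=j$ be its ancestral line. Choose $k\in\{1,\dots,h\}$ minimising $\tau_{i_k}-k$, and write $i=i_k$. The minimum is at most $-x$. So, for some integer $y\ge0$, the vertex $i$ lies in the window
\[
B_{k,y}=\{i:\ -x-y-1\le\tau_i-k\le-x-y\}.
\]
Cutting the line at $i$ shows that both of the following events occur.
\begin{itemize}
\item[$A$:] some open chain of length $k$ above $1$ ends at $i$ and has all its lags at least $-x-y-1$.
\item[$A'$:] some attached chain of length $h-k$ above $i$ has nonnegative lags, the last of which is at most $y+1$. For $k=h$, we let $A'$ be the sure event.
\end{itemize}

Now fix $k$, $y$ and $i\in B_{k,y}$ with $i\ge2$. The event $A$ depends on $(K_l)_{l\le i}$ and $A'$ on $(K_l)_{l>i}$, so they are independent. Lemma~\ref{lem:count} gives
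\[
\P(A)\le\frac Ci\,(x+y)\,e^{-\lambda(x+y)}g(k).
\]
For $k<h$, we apply it again and group the endpoints of the second chain into windows. By Lemma~\ref{lem:sums}(ii),
\[
\P(A')\le C\,iq_i\sum_{b=0}^y(1+b)e^{\lambda b}g(h-k)\le C\,iq_i\,(1+y)\,e^{\lambda y}g(h-k).
\]
Since $\P(A')\le\P(A')^{3/4}$, we obtain
\[
\P(A')\le C(1+iq_i)(1+y)\,e^{3\lambda y/4}g(h-k)^{3/4},
\]
and this also holds for $k=h$ because $g(0)=1$. By a union bound, the probability in the statement is at most
\[
Ce^{-\lambda x}\sum_{y\ge0}(x+y)(1+y)e^{-\lambda y/4}\sum_{k=1}^hg(k)g(h-k)^{3/4}\sum_{i\in B_{k,y}}\Big(\frac1i+q_i\Big).
\]
By Lemma~\ref{lem:sums}, this is at most $Cxe^{-\lambda x}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:height}]
If $\haut(\T_n)\ge h$, then some $j\le n$ has height exactly $h$. By \eqref{eq:tau} and \eqref{eq:xi}, it satisfies $\tau_j\le\tau_n=h-\xi/(1+u)+O(1)$. Lemma~\ref{lem:upper} gives
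\begin{equation}\label{eq:upper}
\P(\haut(\T_n)\ge h)\le C(1+\xi)\,e^{-\lambda\xi/(1+u)}\qquad\text{whenever }\xi\ge0,
\end{equation}
the bound being trivial for bounded $\xi$. Take $h=\lceil m_n+x\rceil$. If $x$ exceeds a suitable constant, then $h\ge\max(h_0,\frac v2\log n)$, and so $\xi\ge x-C\geq 0$ by \eqref{eq:xi}. Hence $\P(\haut(\T_n)\ge m_n+x)\le Ce^{-cx}$ for all $n\ge2$.
\end{proof}

\subsection{The precise tail}\label{sec:tail}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
With the same choice of $h$, it suffices to prove \eqref{eq:upper} with $e^{-\theta\xi}$ in place of $e^{-\lambda\xi/(1+u)}$. We have $\lambda/(1+u)\ge\theta-u$. This settles the case $\xi\le h^{3/4}$, in which $u\xi\le C$.

For $\xi>h^{3/4}$ a Chernoff bound is enough. Let $z=\theta+h^{-1/2}$. By \eqref{eq:product} and \eqref{eq:sumr},
\[
\P(\haut(\T_n)\ge h)\le\sum_{j=2}^n\P(\haut(j)=h)
\le\sum_{j=2}^n\frac{w_1}{W_{j-1}}\,e^{-z(h-1)}\prod_{i=2}^{j-1}(1+e^zr_i)
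\le Ce^{-zh}n^{1-\gamma+\gamma e^z}.
\]
Here $1-\gamma+\gamma e^z=v(\theta-1+e^{1/\sqrt h})\le v(z+1/h)$, while $v\log n=h(1+u)-\xi\le Ch$. The last bound is therefore at most $Ce^{-z(\xi-hu)}\le Ch^Ce^{-h^{1/4}}e^{-\theta\xi}\le Ce^{-\theta\xi}$.
\end{proof}

\section{Lower bound for the height}\label{sec:lower}

\subsection{Strategy}

We now assume \eqref{H2} as well, so that $q_i\le Ci^{-1/2}$. If the cell $I_i$ meets $[l,\infty)$, then $i\ge ce^{cl}$ by \eqref{eq:tau}. We can thus fix a sequence $\varepsilon_l=Ce^{-cl}$ such that
\begin{equation}\label{eq:cells}
\text{every cell that meets $[l,\infty)$ has length at most $\varepsilon_l$.}
\end{equation}
Let $N\ge1$ be an integer, and let $M$ be the first vertex with $\tau_M\ge\tau_N+h+\sum_{l\ge1}\varepsilon_l$. By \eqref{eq:tau}, for some constant $C_1$,
\begin{equation}\label{eq:M}
0\le\tau_j-\tau_N-h\le C\quad\text{for }M\le j\le2M,
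\qquad\text{and}\qquad 2M\le C_1Ne^{h(1+u)/v}.
\end{equation}

Call a chain \emph{good} if it is a chain of length $h$ above $N$ that ends in $(M,2M]$ and has nonnegative lags. Let $Q$ be the number of open good chains. Let $Y$ be the number of ordered pairs of open good chains, distinct or not, that share a vertex. Two chains with no common vertex are open independently of each other, so $\E[Q^2-Y]\le\E[Q]^2$. That is,
\begin{equation}\label{eq:var}
\Var(Q)\le\E[Y].
\end{equation}
The two estimates below are proved in Sections~\ref{sec:first} and~\ref{sec:second}.

\begin{lemma}\label{lem:moments}
For all $h\ge h_0$ and $N\ge1$, we have $\E[Q]\ge cN$ and $\E[Y]\le\E[Q]+CN$. In particular, $\E[Y]/\E[Q]^2\le C/N$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:height}]
The endpoint of an open good chain has height at least $h$. By \eqref{eq:var} and Chebyshev's inequality,
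\[
\P(\haut(\T_{2M})<h)\le\P(Q=0)\le C/N.
\]
Given $n\ge2$, take $N=\lfloor e^{-\xi/v}/C_1\rfloor$. If $N\ge1$, then $2M\le n$ by \eqref{eq:M} and \eqref{eq:xi}. Hence
\[
\P(\haut(\T_n)<h)\le Ce^{\xi/v},
\]
and this bound is trivial when $N=0$. For $0\le x\le m_n$, choose $h=\lfloor m_n-x\rfloor+h_0$. Then $m_n-x<h\le C\log n$, and \eqref{eq:xi} gives $\xi\le C-x$. We conclude that
\[
\P(\haut(\T_n)\le m_n-x)\le Ce^{-x/v}.
\]
For $x>m_n$, the left-hand side is zero.
\end{proof}

\subsection{First moment}\label{sec:first}

Consider the set
\[
V=\{0<s_1<\dots<s_{h-1}<h:\ s_l\ge l\text{ for all }l\}\subset\mathbb R^{h-1}.
\]
By the cycle lemma (Lemma~\ref{lem:cycle}) and Stirling's formula, $\vol(V)=h^{h-1}/h!\ge ce^hh^{-3/2}$. We translate $V$ so that distinct coordinates fall in distinct cells. For $s\in V$, put
\[
s'_l=\tau_N+s_l+\varepsilon_1+\dots+\varepsilon_{l-1},
\]
and let $I_{i_l}$ be the cell containing $s'_l$. Since $\tau_N+l\le s'_l\le\tau_M$, we have $N<i_l\le M$ and $\tau_{i_l}-\tau_N\ge l$. Since $s'_{l+1}-s'_l>\varepsilon_l$, property \eqref{eq:cells} gives $i_l<i_{l+1}$. So $(i_1,\dots,i_{h-1},j)$ is good for every $j\in(M,2M]$.

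For each such $j$, the boxes $I_{i_1}\times\dots\times I_{i_{h-1}}$ of the good chains ending at $j$ thus cover a translate of $V$. Using \eqref{eq:product}, \eqref{eq:ratio}, \eqref{eq:M} and Lemma~\ref{lem:sums}(i), we get
\[
\E[Q]\ge c\sum_{M<j\le2M}\frac Nj\,e^{(\lambda-1)h}\beta^{-h}\vol(V)\ge cNg(h)\ge cN.
\]

\subsection{Second moment}\label{sec:second}

Pairs of identical chains contribute $Q$ to $Y$. If two distinct open good chains share a vertex, then they agree from that vertex back to their first element, because parents are unique. So they consist of a common initial chain of some length $k\in\{1,\dots,h-1\}$, ending at a vertex $i$, followed by two disjoint chains attached to $i$. These three pieces involve disjoint sets of variables $K_l$.

Let $y=y(i,k)=\tau_i-\tau_N-k\ge0$ be the lag at $i$. Seen as chains above $i$, the two continuations have all their lags at least $-y$. Therefore
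\[
\E[Y]-\E[Q]\le\sum_{k=1}^{h-1}\ \sum_{i:\,y\ge0}p_k(N,i;0)\Big(q_i\sum_{j\in(M,2M],\ j>i}p_{h-k}(i,j;y)\Big)^2.
\]
In the inner sum, the last lag $\Delta$ satisfies $0\le y+\Delta\le C$ by \eqref{eq:M}. Lemma~\ref{lem:count} then gives
\[
p_k(N,i;0)\le C\,\frac Ni\,(1+y)e^{\lambda y}g(k),\qquad
q_i\sum_jp_{h-k}(i,j;y)\le C\,iq_i\,(1+y)e^{-\lambda y}g(h-k).
\]
It follows that
\[
\E[Y]-\E[Q]\le CN\sum_{k=1}^{h-1}g(k)g(h-k)^2\sum_{i:\,y\ge0}iq_i^2\,(1+y)^3e^{-\lambda y}.
\]
The sum over $i$ is bounded by a constant, by Lemma~\ref{lem:sums}(ii) applied to the windows $\{b\le y\le b+1\}$ for $b=0,1,\dots$ The sum over $k$ is bounded by Lemma~\ref{lem:sums}(i), since $g(h-k)^2\le Cg(h-k)^{3/4}$. This completes the proof of Lemma~\ref{lem:moments}, and with it the proof of Theorem~\ref{thm:height}.

\section{Diameter of the tree}\label{sec:diam}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
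The upper bound comes from $\diam(\T_n)\le2\haut(\T_n)$. For the lower bound, suppose that $Q^2>Y$. Then two open good chains are disjoint. The common ancestors of their endpoints all lie in $\T_N$, so these endpoints are at distance at least $2h$. By \eqref{eq:var}, Lemma~\ref{lem:moments}, and the inequalities of Chebyshev and Markov,
\[
\P(\diam(\T_{2M})<2h)\le\P\big(Q\le\tfrac12\E[Q]\big)+\P\big(Y\ge\tfrac14\E[Q]^2\big)\le\frac{8\E[Y]}{\E[Q]^2}\le\frac CN.
\]
It remains to choose $N$ and $h$ exactly as in the proof of the lower bound in Theorem~\ref{thm:height}.
\end{proof}

\appendix
\section{Random walk estimates}\label{app}

Let $E_1,E_2,\dots$ be independent exponential variables of mean $1$, and let $S_k=E_1+\dots+E_k-k$. The two lemmas below are standard, and we include proofs for completeness. The first one, with its proof by cutting the walk into three parts, can be found in the appendix of \cite{AS}. The bound \eqref{eq:persist} goes back to Kozlov \cite{Koz}. We derive it from Harris' inequality \cite{Har}, which says that two square-integrable nondecreasing functions of independent real random variables have nonnegative covariance.

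\begin{lemma}[Ballot estimate]\label{lem:ballot}
There is $C>0$ such that, for all $k\ge1$ and $x,y\ge0$,
\[
\P\Big(\min_{l\le k}S_l\ge-x,\ \ x+S_k\in[y,y+1]\Big)\le C(1+x)(1+y)k^{-3/2}.
\]
\end{lemma}

\begin{proof}
We first show that, for either sign and all $m\ge1$,
\begin{equation}\label{eq:persist}
\P\Big(\min_{l\le m}(\pm S_l)\ge-x\Big)\le C(1+x)m^{-1/2}.
\end{equation}
Let $Z_l=x\pm S_l$, and let $\sigma$ be the first time at which $Z_l<0$. For the sign $+$, the undershoot $-Z_\sigma$ is at most $1$. For the sign $-$, it is exponential of mean $1$ given $\sigma$, by lack of memory. Optional stopping at $\min(\sigma,m)$ thus yields $\E[Z_m\mathbf 1_{\{\sigma>m\}}]\le x+1$. Both $Z_m^+$ and $\mathbf 1_{\{\sigma>m\}}$ are nondecreasing functions of the steps of $Z$, so Harris' inequality gives $\P(\sigma>m)\,\E[Z_m^+]\le x+1$. Finally, $\E[Z_m^+]\ge\E[(\pm S_m)^+]\ge c\sqrt m$ by the central limit theorem. This proves \eqref{eq:persist}.

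We may assume that $k\ge3$. Put $m=\lfloor k/3\rfloor$. The event in the lemma implies
\[
\min_{l\le m}S_l\ge-x\qquad\text{and}\qquad\min_{l\le m}(S_{k-l}-S_k)\ge-y-1.
\]
These two conditions concern the first $m$ steps and the last $m$ steps respectively. By \eqref{eq:persist}, they hold together with probability at most $C(1+x)(1+y)/k$. Given these $2m$ steps, the sum of the $k-2m$ remaining ones must fall in a prescribed interval of length $1$. This sum is a shifted Gamma variable, whose density is at most $Ck^{-1/2}$ by Stirling's formula.
\end{proof}

\begin{lemma}[Cycle lemma]\label{lem:cycle}
For $h\ge2$, the set $\{0<s_1<\dots<s_{h-1}<h:\ s_l\ge l\text{ for all }l\}$ has volume $h^{h-1}/h!$.
\end{lemma}

\begin{proof}
Pick $s$ uniformly in the simplex $\{0<s_1<\dots<s_{h-1}<h\}$, which has volume $h^{h-1}/(h-1)!$, and put $s_0=0$ and $s_h=h$. The $h$ numbers $s_l-s_{l-1}-1$ are exchangeable and add up to $0$. Almost surely, exactly one of their cyclic shifts has all its partial sums nonnegative, namely the shift starting just after the index $l\in\{0,\dots,h-1\}$ that minimises $s_l-l$. The unshifted sequence therefore has this property with probability $1/h$.
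\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABF} L.~Addario-Berry and K.~Ford. Poisson--Dirichlet branching random walks. \emph{Ann. Appl. Probab.} 23 (2013), 283--307.

\bibitem{ABR} L.~Addario-Berry and B.~Reed. Minima in branching random walks. \emph{Ann. Probab.} 37 (2009), 1044--1079.

\bibitem{Aid} E.~A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41 (2013), 1362--1426.

\bibitem{AS} E.~A\"id\'ekon and Z.~Shi. Weak convergence for the minimal position in a branching random walk: a simple proof. \emph{Period. Math. Hungar.} 61 (2010), 43--54.

\bibitem{BV} K.~A. Borovkov and V.~A. Vatutin. On the asymptotic behaviour of random recursive trees in random environments. \emph{Adv. Appl. Probab.} 38 (2006), 1047--1070.

\bibitem{DM} A.~Dvoretzky and Th.~Motzkin. A problem of arrangements. \emph{Duke Math. J.} 14 (1947), 305--313.

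\bibitem{Ford} K.~Ford. The distribution of integers with a divisor in a given interval. \emph{Ann. of Math.} 168 (2008), 367--433.

\bibitem{Har} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{Koz} M.~V. Kozlov. On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \emph{Theory Probab. Appl.} 21 (1976), 791--804.

\bibitem{MU} C.~Mailler and G.~Uribe Bravo. Random walks with preferential relocations and fading memory: a study through random recursive trees. \emph{J. Stat. Mech.} (2019), 093206.

\bibitem{Mal} B.~Mallein. Asymptotic of the maximal displacement in a branching random walk. arXiv:1605.08292 (2016).

\bibitem{McD} C.~McDiarmid. Minimal positions in a branching random walk. \emph{Ann. Appl. Probab.} 5 (1995), 128--139.

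\bibitem{PS} M.~Pain and D.~S\'enizergues. Correction terms for the height of weighted recursive trees. \emph{Ann. Appl. Probab.} 32 (2022), 3027--3059. arXiv:2101.01156.

\bibitem{Pit} B.~Pittel. Note on the heights of random recursive trees and random $m$-ary search trees. \emph{Random Structures Algorithms} 5 (1994), 337--347.

\bibitem{Reed} B.~Reed. The height of a random binary search tree. \emph{J. ACM} 50 (2003), 306--332.

\bibitem{Rob} M.~I. Roberts. A simple path to asymptotics for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 41 (2013), 3518--3541.

\bibitem{Sen} D.~S\'enizergues. Geometry of weighted recursive and affine preferential attachment trees. \emph{Electron. J. Probab.} 26 (2021), paper no.~80.

\end{thebibliography}

\end{document}
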